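\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Gray}{\mathbf{Gray}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ner}{\operatorname{Ner}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Br}{\mathbf{Br}_S}
\newcommand{\Seg}{\mathbf{Seg}_S}

\title{Optimal strictification of braided monoidal higher categories}
\author{Claude}
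\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which constraints of a braided monoidal bicategory can be made strict simultaneously. Every braided monoidal bicategory is equivalent to a $\Gray$-monoid whose braiding is an isomorphism, satisfies the hexagon and Yang--Baxter equations on the nose, and is $2$-natural in one variable. It is also equivalent to a braided monoidal $2$-category in which everything except the unit is strict. These two forms and the mirror image of the first are the only maximal ones, as is witnessed by one finite example inside an internal hom of \cite{Miranda}. The second form exists in all dimensions: every $E_2$-monoidal $(\infty,n)$-category is presented by a strictly braided enriched category with a weak unit. Our example also shows that the $4$-teisi of \cite{Crans00} are not fully general once inverses are required to be strict.
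\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

A strictification theorem is most useful when it leaves as little weak structure as possible. For braided monoidal categories no constraint other than the braiding has to remain \cite{JS}, while for monoidal bicategories only the interchangers do \cite{GPS}. Braided monoidal bicategories are the next case. They are also the standard test for notions of four-dimensional category, since they are what such a structure amounts to when it has one object and one morphism. Their semi-strict form was developed in \cite{KV}, \cite{BN} and \cite{Crans98}, and was shown to be fully general in \cite{Gurski}. It still carries a great deal of weak structure. The braiding is only an equivalence, it is only pseudonatural in each variable, and the hexagon identities are replaced by two families of $2$-cells subject to four axioms.

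The centre construction removes one of these two families \cite{BN}, \cite{Crans98}. In \cite{Miranda}, Miranda builds a closed structure on $\Gray$-$\mathbf{Cat}$ as a base for semi-strict $4$-categories. He locates centres inside its internal homs, and uses this to make the other family trivial on a generating class of objects. The notions of semi-strict $4$-category in \cite{Crans00}, \cite{Miranda} and \cite{BL26} differ from one another in how much of this structure they retain. It is therefore natural to ask where the process ends. For symmetric monoidal bicategories there is the quasi-strictification theorem of Schommer-Pries \cite{SP}, but its conclusion is false in the braided case, as we will see in Theorem \ref{classification}.

\subsection{Our contributions}

In Theorem \ref{quasistrict} we prove that every braided monoidal bicategory is equivalent to a \emph{quasi-strict} one. This is a $\Gray$-monoid in which the braid groups act strictly and the braiding is $2$-natural in its first variable. The only constraints left are the interchangers and the pseudonaturality cells in the second variable, and all four axioms become trivial. This contains the strictification result in Section 6 of \cite{Miranda}. In Theorem \ref{weakunit} we prove that the remaining constraints can be removed as well, at the price of a weak unit. Theorem \ref{classification} shows that nothing further is possible. A set of constraints can be made strict in all braided monoidal bicategories if and only if it does not contain the unit together with the interchangers, or the unit together with both families of pseudonaturality cells.

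The combinatorics behind the second result is not specific to dimension two. In Theorem \ref{alldim} we use it to strictify $E_2$-monoidal $(\infty,n)$-categories for every $n\geq 1$. In particular, every braided monoidal $\infty$-category comes from a simplicial category with a strictly associative tensor product and a strictly natural braiding satisfying the hexagon identities. Finally, Corollary \ref{teisi} shows that the two hexagon identities are incompatible with strict inverses. Our positive results do not treat $4$-categories with more than one object or morphism, although our obstructions do apply to them.

Several ideas come from earlier work. Collapsing a coherent family of constraint cells is the method used in \cite{SP}, and we rely on the coherence theorem of \cite{Gurski}. Strict hexagons already occur in \cite{Crans00} and in the computadic setting of \cite{BV} and \cite{Verdon}, and we claim no novelty for that feature alone. Trading weak interchange for weak units is Simpson's idea \cite{Simpson}, which Joyal and Kock carried out for braided monoidal categories \cite{JK}. The good behaviour of generators with non-empty boundary is a theme of \cite{Henry}. The closest results to Theorem \ref{alldim} that we know of are the rectification of $E_2$-spaces in \cite{SS} and of presentably symmetric monoidal $\infty$-categories in \cite{NS}. For the comparison of braided monoidal bicategories with $E_2$-algebras, which we do not use, see \cite{Stenzel}.

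\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{prelim} recalls braided monoidal $2$-categories, lists the strictness conditions under study, and describes how to collapse a coherent family of $2$-cells.
\item Section \ref{diagrams} is combinatorial. It analyses diagrams made of braids and formal morphisms, up to two kinds of move called slides and swaps.
\item Section \ref{dimtwo} interprets these moves as $2$-cells. Collapsing some of the slides gives Theorem \ref{quasistrict}, and collapsing all slides and swaps gives Theorem \ref{weakunit}.
\item Section \ref{higher} shows that the same diagrams describe free braided monoidal $\infty$-categories, and deduces Theorem \ref{alldim}.
\item Section \ref{obstructions} finds the obstructions in the centre of a small $\Gray$-monoid, and completes the classification.
\end{itemize}

\begin{notation}
Tensor products are written by juxtaposition, so that $CfD$ is the morphism $f$ tensored with the objects $C$ and $D$. Composition of $1$-cells and whiskering are written $g.f$, with $f$ applied first. For $f\colon A\to A'$ and $g\colon B\to B'$ in a $\Gray$-monoid, the interchanger is written
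$$\Sigma_{f,g}\colon A'g.fB\Rightarrow fB'.Ag.$$
It is invertible, natural in $2$-cells and functorial in each variable. It satisfies $\Sigma_{Cf,g}=C\Sigma_{f,g}$, $\Sigma_{fC,g}=\Sigma_{f,Cg}$ and $\Sigma_{f,gC}=\Sigma_{f,g}C$. Two braided monoidal bicategories are called \emph{equivalent} if they are connected by a zigzag of braided monoidal pseudofunctors which are biequivalences.
\end{notation}

\section{Preliminaries}\label{prelim}

\subsection{Braided monoidal $2$-categories}

\begin{definition}[\cite{Crans98}]\label{semistrict}
A \emph{semi-strict braided monoidal $2$-category} is a $\Gray$-monoid equipped with the data below, satisfying the axioms below.

\medskip\noindent DATA
\begin{itemize}
\item Adjoint equivalences $R_{A,B}\dashv R^{*}_{A,B}$, where $R_{A,B}\colon AB\to BA$.
\item Invertible $2$-cells $R_{f,B}\colon R_{A',B}.fB\Rightarrow Bf.R_{A,B}$ and $R_{A,g}\colon R_{A,B'}.Ag\Rightarrow gA.R_{A,B}$.
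\item Invertible $2$-cells $l\colon R_{A,C}B.AR_{B,C}\Rightarrow R_{AB,C}$ and $r\colon BR_{A,C}.R_{A,B}C\Rightarrow R_{A,BC}$. We call these \emph{hexagonators}. They are the Reidemeister modifications of \cite{Miranda}.
\end{itemize}

\noindent AXIOMS
\begin{enumerate}
\item The cells $R_{f,B}$ and $R_{A,g}$ are natural in $2$-cells and functorial in $f$ and $g$.
\item The cube with faces $R_{f,B}$, $R_{f,B'}$, $R_{A,g}$, $R_{A',g}$, $\Sigma_{f,g}$ and $\Sigma_{g,f}$ commutes.
\item The hexagonators are modifications in each variable.
\item Four polytopes commute. Three compare the decompositions of $R_{ABC,D}$, $R_{A,BCD}$ and $R_{AB,CD}$, and one compares the two Yang--Baxter $2$-cells. The third says that the two ways of splitting $R_{AB,CD}$ into four braidings differ by
$$CR_{A,D}B\;.\;\Sigma_{R_{A,C},R_{B,D}}\;.\;AR_{B,C}D.$$
\item $R_{I,-}$ and $R_{-,I}$ are identities, as is any hexagonator with $I$ among its arguments.
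\end{enumerate}
\end{definition}

\begin{definition}\label{conditions}
Consider a braided monoidal bicategory whose tensor product has all the structure of a $\Gray$-monoid, except that its unit may be weak. It may satisfy any of the following conditions.
\begin{itemize}
\item[(U)] The unit is strict, in the sense that Definition \ref{semistrict} holds.
\item[(I)] Every $\Sigma_{f,g}$ is an identity.
\item[(N1)] Every $R_{f,B}$ is an identity.
\item[(N2)] Every $R_{A,g}$ is an identity.
\item[(H1)] Every $l$ is an identity.
\item[(H2)] Every $r$ is an identity.
\item[(R)] The unit and counit of every $R_{A,B}\dashv R^*_{A,B}$ are identities.
\end{itemize}
Call it \emph{strict with a weak unit} if all conditions other than (U) hold. Call it \emph{quasi-strict} if all conditions other than (I) and (N2) hold, and moreover all cells of the form $\Sigma_{f,R_{A,B}}$, $\Sigma_{R_{A,B},f}$ and $R_{A,R_{B,C}}$ are identities.
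\end{definition}

For a set $S$, let $\B=\B(S)$ be the free braided strict monoidal category on $S$. Its objects are words in $S$ and its morphisms are braids with strands labelled in $S$ \cite{JS}. We draw $R_{A,B}$ with the strands of $A$ passing over those of $B$.

A \emph{braid word} is a formal composite of expressions $CR_{A,B}D$ and $CR^*_{A,B}D$, where $A,B,C,D$ are words and $A,B$ are non-empty. It has an underlying morphism in $\B$. A \emph{structural $2$-cell} between braid words is a formal pasting of hexagonators, units, counits, cells $\Sigma_{u,v}$, $R_{u,B}$ and $R_{A,v}$ at braid words $u$ and $v$, and their inverses, each tensored with words.

\begin{theorem}[Gurski \cite{Gurski}]\label{gurski}
\hspace{1mm}
\begin{enumerate}
\item Every braided monoidal bicategory is equivalent to a semi-strict one.
\item Two parallel braid words are joined by a structural $2$-cell if and only if they have the same underlying braid. Parallel structural $2$-cells have the same value whenever $S$ is interpreted in a semi-strict braided monoidal $2$-category.
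\end{enumerate}
\end{theorem}

Part (2) is the usual consequence of the theorem that the free braided monoidal bicategory on one object is biequivalent to the braid groupoid. Labels make no difference, because each constraint and each axiom uses each of its variables once. A semi-strict formal pasting lifts to a weak one by inserting constraints which evaluate to identities.

\subsection{Collapsing thin systems}

\begin{definition}
A \emph{thin system} in a semi-strict braided monoidal $2$-category is a set $\T$ of invertible $2$-cells with the following properties. It contains the identities, it is closed under inverses, vertical composition, whiskering and tensoring with objects, and it contains no non-identity automorphism.
\end{definition}

\begin{lemma}\label{collapse}
Let $\T$ be a thin system in $\W$. There is a semi-strict braided monoidal $2$-category $\W/\T$ and a strict braided monoidal $2$-functor $\W\to\W/\T$ which sends $\T$ to identities. It is bijective on objects, surjective on $1$-cells and locally fully faithful, and it identifies exactly those $1$-cells which are joined by a cell of $\T$.
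\end{lemma}

\begin{proof}
Parallel cells of $\T$ are equal. Identify two $1$-cells if a cell of $\T$ joins them, and identify two $2$-cells if they correspond under composition with these unique cells. The closure properties make both compositions and tensoring with objects well-defined on classes. Uniqueness makes the projection locally fully faithful. By naturality in $2$-cells, the classes of $\Sigma_{f,g}$, $R_{f,B}$ and $R_{A,g}$ depend only on the classes of $f$ and $g$. The axioms are equations, so they pass to the quotient.
\end{proof}

\section{Diagrams}\label{diagrams}

Fix a set $S$, and a set $\Gamma$ of \emph{variables} $f$, each having a source word $sf$ and a target word $tf$. We call $\Gamma$ \emph{positive} if all of these words are non-empty.

\subsection{Cabling}

A \emph{marked word} is a word in $S$ and some further letters $\bullet_1,\dots,\bullet_m$, each of which occurs exactly once. A \emph{marked braid} is a braid between marked words. Substituting words for marks is a strict braided monoidal functor, written $\gamma\mapsto\gamma[A_1,\dots,A_m]$ and called \emph{cabling}. It replaces each marked strand by parallel strands. If the $A_i$ are non-empty then cabling is faithful, since deleting all but the first strand of each cable recovers $\gamma$.

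Consider braids whose strands are named by the elements of a fixed finite set, and let $P$ be a non-empty ordered subset of names. Let $\Phi_P$ be the functor which deletes all strands of $P$ except the first, and then replaces that strand by parallel strands named by $P$. It is idempotent. The braids it fixes are exactly the cablings along $P$, and we call them \emph{flat along $P$}. They are closed under composition and inverses.

Deleting or cabling strands outside $P$ commutes with $\Phi_P$, and so preserves flatness along $P$. In particular $\Phi_P\Phi_Q=\Phi_Q\Phi_P$ when $P$ and $Q$ are disjoint. It follows that a braid which is flat along several disjoint sets is a cabling along all of them at once.

\subsection{Strings and slides}

\begin{definition}
A \emph{layer} is an expression $U[f]=CfD$, where $U=C{\bullet}D$ has one mark and $f\in\Gamma$. It has source $U[sf]$ and target $U[tf]$. A \emph{string} is a composable list
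$$w=\beta_k.U_k[f_k].\beta_{k-1}\;\cdots\;\beta_1.U_1[f_1].\beta_0$$
in which the $\beta_i$ are morphisms of $\B$. The occurrences of variables are its \emph{vertices}.

A \emph{slide} of $w$ is a list $\gamma$ of marked braids $\gamma_i\colon U_i\to U_i'$, for $1\le i\le k$. It transforms $w$ into the string $\gamma\cdot w$ with layers $U_i'[f_i]$ and braids
$$\gamma_{i+1}[sf_{i+1}]\,.\,\beta_i\,.\,\gamma_i[tf_i]^{-1},$$
where the undefined factors at $i=0$ and $i=k$ are omitted.
\end{definition}

Strings compose by concatenation and can be tensored with words. Slides compose componentwise. Call a braid with one mark \emph{upper} if it has a picture in which the marked strand is the overpass at each of its crossings, and define \emph{lower} dually. Both classes are closed under composition, inverses and tensoring with unmarked braids.

\begin{lemma}\label{free}
Suppose $\gamma\cdot w=w$. Then every $\gamma_i$ is an identity, provided that $\Gamma$ is positive, or that all $\gamma_i$ are upper, or that all $\gamma_i$ are lower.
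\end{lemma}

\begin{proof}
Each $\gamma_i$ is an endomorphism of $U_i$. As $\beta_0$ is unchanged, $\gamma_1[sf_1]$ is an identity. If $sf_1$ is non-empty then $\gamma_1$ is an identity by faithfulness. In any case $\gamma_1$ becomes an identity when its marked strand is deleted. If that strand lies above or below all the others then it can be straightened, so again $\gamma_1$ is an identity. As $\beta_1$ is unchanged, $\gamma_2[sf_2]$ is now an identity, and we continue inductively.
\end{proof}

\subsection{Swaps}

In this subsection $\Gamma$ is positive. An \emph{ordered diagram} is an equivalence class of strings under slides.

Say that the layers $i,\dots,j$ of a string are \emph{parallel} if $\beta_i,\dots,\beta_{j-1}$ are identities and the layers come from a single word $U$ with marks $\bullet_i,\dots,\bullet_j$, in the following way. Layer $m$ is obtained by putting $f_m$ at $\bullet_m$, the targets of the earlier variables at their marks, and the sources of the later variables at theirs. Parallel layers can be performed in any other order without changing the rest of the string. A marked braid out of $U$ \emph{induces} a slide of these layers, whose $m$-th component is obtained by cabling all marks other than $\bullet_m$. This slide keeps the layers parallel.

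\begin{lemma}\label{parallel}
\hspace{1mm}
\begin{enumerate}
\item If the layers $i,\dots,j$ are parallel in both $w$ and $\gamma\cdot w$, then $\gamma_i,\dots,\gamma_j$ are induced by one marked braid.
\item Suppose the layers $i+1,\dots,j$ of $w$ are parallel. For $i<m\le j$, let $w_m$ be obtained by reordering them so that $f_m$ comes first. Suppose each $w_m$ can be slid to a string in which the layers $i$ and $i+1$ are parallel. Then a slide of the layers $i,\dots,j$ of $w$ makes all of them parallel.
\item Part (2) also holds with the order of composition reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
For part (1), put $\delta_{m-1}=\gamma_m[sf_m]$ for $i\le m\le j$. The intermediate braids are identities in both strings, so $\delta_m=\gamma_m[tf_m]$ for $i\le m<j$. Each $\delta_{m-1}$ is flat along the inputs of $f_m$. For $i\le p<m$, the braid $\delta_{p-1}$ is obtained from $\delta_p$ by deleting and cabling strands which belong to $f_p$, and these are not inputs of $f_m$. Hence $\delta_{i-1}$ is flat along the inputs of every $f_m$. It is therefore a cabling $\varepsilon[sf_i,\dots,sf_j]$. Faithfulness of cabling shows successively that $\gamma_i,\dots,\gamma_j$ are induced by $\varepsilon$.

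For part (2), write $\beta=\beta_i$, and let $V$ be its target. Let $Q$ name the outputs of $f_i$, and let $P_m$ name the inputs of $f_m$. The sets $P_m$ are disjoint and each occupies consecutive positions in $V$. The hypothesis on $w_m$ says that $P_m$ is disjoint from $Q$. It also provides a braid $\delta_m$ out of $V$ such that $\delta_m$ is flat along $P_m$ and $\delta_m.\beta$ is flat along $Q$.

Define $\varepsilon_{i+1}=\delta_{i+1}$ and $\varepsilon_m=\Phi_{P_m}(\varepsilon_{m-1})$. Then $\varepsilon_m$ has source $V$ and is flat along $P_{i+1},\dots,P_m$. We claim that $\varepsilon_m.\beta$ is flat along $Q$. Since $\Phi_{P_m}$ is a functor which fixes $\delta_m$, we have
$$\varepsilon_m.\beta=\Phi_{P_m}\big(\varepsilon_{m-1}.\delta_m^{-1}\big).(\delta_m.\beta).$$
The braid $\varepsilon_{m-1}.\delta_m^{-1}=(\varepsilon_{m-1}.\beta).(\delta_m.\beta)^{-1}$ is flat along $Q$ by induction, and $\Phi_{P_m}$ preserves this. The claim follows.

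Now $\varepsilon_j$ is the cabling of a marked braid, which induces a slide of the layers $i+1,\dots,j$. Also $\varepsilon_j.\beta=\gamma_i[tf_i]$ for some $\gamma_i$, by which we slide layer $i$. Together these replace $\beta$ by an identity. As $Q$ and the $P_m$ are disjoint, the layers become parallel. Part (3) is the same argument with sources and targets exchanged.
\end{proof}

If an ordered diagram $w$ has a representative whose layers $i$ and $i+1$ are parallel, let $\sigma_iw$ be the result of exchanging them. We call this a \emph{swap}. By Lemma \ref{parallel} part (1) it does not depend on the representative, since the marked braid relating two representatives also relates the exchanged strings. Clearly $\sigma_i\sigma_iw=w$.

A \emph{diagram} is an equivalence class of ordered diagrams under swaps. Slides express naturality of the braiding and interchange of a variable with a braid, while swaps express interchange of two variables. Hence diagrams are the morphisms of the free braided strict monoidal category on $S$ and $\Gamma$.

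A diagram has a well-defined set of vertices. Indeed, each vertex can be named after its first input, which is either a position in the source word or an output of an earlier vertex. Distinct vertices get distinct names, and neither slides nor swaps change them. For vertices of a diagram $d$, write $u<_dv$ if $u$ precedes $v$ in every ordered diagram in $d$.

\begin{proposition}\label{swaps}
\hspace{1mm}
\begin{enumerate}
\item If $|i-j|\ge2$ and $\sigma_j\sigma_iw$ is defined, then $w$ has a representative in which both pairs of layers are parallel. If $|i-j|=1$ and $\sigma_i\sigma_j\sigma_iw$ is defined, then $w$ has a representative in which the three layers concerned are parallel.
\item Any sequence of swaps which restores the original order of the vertices can be reduced to the empty sequence by the moves
$$\sigma_i\sigma_i\mapsto\emptyset,\qquad \sigma_i\sigma_j\mapsto\sigma_j\sigma_i\ \ (|i-j|\ge2),\qquad \sigma_i\sigma_j\sigma_i\mapsto\sigma_j\sigma_i\sigma_j\ \ (|i-j|=1).$$
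\item The ordered diagrams in $d$ correspond bijectively to the linear extensions of $<_d$.
\item Any run of consecutive, pairwise incomparable vertices of a string can be made parallel by sliding those layers.
\end{enumerate}
\end{proposition}

\begin{proof}
For part (1), whether two adjacent layers become parallel depends only on the two corresponding components of a slide. So disjoint pairs can be treated independently. Now let $j=i+1$, and choose a representative of $\sigma_iw$ whose layers $i+1$ and $i+2$ are parallel. Its two orderings represent $\sigma_iw$ and $\sigma_j\sigma_iw$, and both of these admit $\sigma_i$. Lemma \ref{parallel} part (2) therefore makes all three layers parallel. The case $j=i-1$ uses Lemma \ref{parallel} part (3).

By part (1), each of the three moves takes a defined sequence of swaps to a defined sequence with the same result. Tits' word property \cite[Theorem 3.3.1]{BB} says that these moves transform any word in adjacent transpositions into any reduced word for the same permutation. This proves part (2), and it shows that an ordered diagram in $d$ is determined by its order of vertices.

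Suppose $u$ immediately precedes $v$ in $w$, while $v$ precedes $u$ in some other $w'\in d$. Some reduced word for the permutation from $w$ to $w'$ begins by transposing $u$ and $v$, so that swap is defined at $w$. Thus adjacent incomparable vertices can always be swapped. Such transpositions connect all linear extensions of a finite poset, which proves part (3). Part (4) follows by induction on the length of the run, using Lemma \ref{parallel} part (2).
\end{proof}

\section{Strictification in dimension two}\label{dimtwo}

By Theorem \ref{gurski} part (1) we may start from a semi-strict $\K$. Let $S$ be its set of objects, and write $|A|$ for the tensor product of a word $A$. Let $\Gamma_{\mathrm{all}}$ have one variable $A\to B$ for each pair of words $A,B$ and each $1$-cell $|A|\to|B|$ of $\K$. Let $\Gamma_+$ consist of those variables for which $A$ and $B$ are non-empty. Let $\Gamma$ be either of these sets.

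\subsection{Strict braids}

Define a $2$-category $\widetilde{\W}$ as follows. Its objects are words. Its $1$-cells are formal composites of layers and braid words. Its $2$-cells are the $2$-cells of $\K$ between the values of these composites. Tensor products are given by concatenation, and $R_{A,B}$ is the corresponding braid word, which is empty if $A$ or $B$ is. All $2$-cell data are taken from $\K$. Then $\widetilde{\W}$ is semi-strict, and evaluation $\widetilde{\W}\to\K$ is strict braided monoidal and locally fully faithful. When $\Gamma=\Gamma_{\mathrm{all}}$ it is surjective on objects and full on $1$-cells, so it is a biequivalence.

\begin{proposition}\label{strictbraids}
There is a thin system in $\widetilde{\W}$ whose quotient $\W$ has the following properties.
\begin{enumerate}
\item Its $1$-cells are the strings, and its $R_{A,B}$ are the braidings of $\B$.
\item It satisfies (H1), (H2) and (R).
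\item For all braids $\beta,\beta'$ the cells $\Sigma_{\beta,\beta'}$, $R_{\beta,C}$ and $R_{C,\beta}$ are identities.
\end{enumerate}
\end{proposition}

\begin{proof}
A $1$-cell of $\widetilde{\W}$ is uniquely an alternating list of braid words and layers. Take all horizontal composites of structural $2$-cells on the braid words with identities on the layers. These have the required closure properties. By Theorem \ref{gurski} part (2) they contain no non-identity automorphism, and they join two lists exactly when the layers and the underlying braids agree. Now apply Lemma \ref{collapse}.
\end{proof}

\subsection{Slides as $2$-cells}

Let $w\colon A\to B$ and $w'\colon A'\to B'$ be $1$-cells of $\W$. A \emph{square} from $w$ to $w'$ consists of braids $u\colon A\to A'$ and $v\colon B\to B'$ and an invertible $2$-cell $\theta\colon v.w\Rightarrow w'.u$. Squares form a groupoid under pasting. Let $\mathcal{S}$ be the disjoint union of $\B$, this groupoid, and a terminal category $\{\infty\}$.

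\begin{lemma}\label{squares}
The category $\mathcal{S}$ is braided strict monoidal, with structure extending that of $\B$ as follows.
\begin{itemize}
\item Words act on $1$-cells and squares by tensoring in $\W$. The object $\infty$ is absorbing, and the product of two $1$-cells is $\infty$.
\item For a braid $\beta$, the morphisms $w\otimes\beta$ and $\beta\otimes w$ are the squares $\Sigma_{w,\beta}$ and $\Sigma_{\beta,w}^{-1}$.
\item The braidings $wC\to Cw$ and $Cw\to wC$ are the squares $R_{w,C}$ and $R_{C,w}$.
\end{itemize}
\end{lemma}

\begin{proof}
Any equation involving two or more $1$-cells lies in $\{\infty\}$, so we consider those involving exactly one. The morphisms $w\otimes\beta$ and $\beta\otimes w$ are functorial in $\beta$ because $\Sigma$ is. They commute with a square $(u,v,\theta)$ by naturality of $\Sigma$ in $\theta$, since the interchangers of $\beta$ with $u$ and $v$ are identities. So the tensor product is a bifunctor. Its associativity consists of the three equations for tensoring $\Sigma$ with an object, together with associativity of tensoring with objects.

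The square $R_{w,C}$ is natural in $w$ by axiom (1) of Definition \ref{semistrict}, since $R_{u,C}$ and $R_{v,C}$ are identities. It is natural in braids $\beta\colon C\to C'$ by axiom (2), since $R_{A,\beta}$ and $R_{B,\beta}$ are identities. The same holds for $R_{C,w}$. Finally, there are six hexagon identities to check, as $w$ may occupy any of three positions in either hexagon. They are the six modification conditions of axiom (3), with identity hexagonators.
\end{proof}

As $\B(S\sqcup\{\bullet\})$ is free, each variable $f$ determines a strict braided monoidal functor to $\mathcal{S}$ which fixes $S$ and sends $\bullet$ to $f$. It sends a marked braid $\gamma\colon U\to U'$ to a square
$$f_\gamma\colon\ \gamma[tf].U[f]\Rightarrow U'[f].\gamma[sf].$$
For a slide $\gamma$ of a string $w$, let $w_\gamma\colon w\Rightarrow\gamma\cdot w$ be the horizontal composite of the braids of $w$ and the cells $\gamma_i[tf_i]^{-1}.(f_i)_{\gamma_i}$.

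\begin{proposition}\label{slidesthin}
\hspace{1mm}
\begin{enumerate}
\item The cells $w_\gamma$ with all $\gamma_i$ upper form a thin system. It contains $R_{w,C}$, $\Sigma_{w,\beta}$ and $\Sigma_{\beta,w}$ for all strings $w$, words $C$ and braids $\beta$.
\item The same holds for lower braids, with $R_{C,w}$ in place of $R_{w,C}$.
\item If $\Gamma=\Gamma_+$, then all the cells $w_\gamma$ together form a thin system. It contains the cells listed in parts (1) and (2).
\end{enumerate}
\end{proposition}

\begin{proof}
Functoriality of $\gamma\mapsto f_\gamma$ and middle four interchange in $\W$ show that $w_\gamma$ followed by $(\gamma\cdot w)_{\gamma'}$ is $w_{\gamma'.\gamma}$. So each of the three sets is closed under vertical composition and inverses. Closure under whiskering is immediate, and closure under tensoring holds because $Cf_\gamma D=f_{C\gamma D}$. By Lemma \ref{free}, there are no non-identity automorphisms.

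For a single layer $w=U[f]$, the cells $R_{w,C}$, $R_{C,w}$, $\Sigma_{w,\beta}$ and $\Sigma^{-1}_{\beta,w}$ are the cells $f_\gamma$ for $\gamma$ equal to $R_{U,C}$, $R_{C,U}$, $U\beta$ and $\beta U$ respectively. The first of these braids is upper, the second is lower, and the last two are both. The case of a general string follows from functoriality in $w$ and Proposition \ref{strictbraids} part (3).
\end{proof}

\begin{theorem}\label{quasistrict}
Every braided monoidal bicategory is equivalent to a quasi-strict one. The same is true with the roles of (N1) and (N2) exchanged.
\end{theorem}

\begin{proof}
Take $\Gamma=\Gamma_{\mathrm{all}}$, and let $\T$ be the thin system of Proposition \ref{slidesthin} part (1) or part (2). The maps
$$\K\longleftarrow\widetilde{\W}\longrightarrow\W\longrightarrow\W/\T$$
are strict braided monoidal biequivalences. The required $2$-cells are identities in $\W/\T$ by Propositions \ref{strictbraids} and \ref{slidesthin}.
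\end{proof}

\subsection{Swaps as $2$-cells}

Now take $\Gamma=\Gamma_+$, and let $\W_1$ be the quotient of $\W$ by the thin system of Proposition \ref{slidesthin} part (3). Its $1$-cells are the ordered diagrams. It satisfies (N1) and (N2), and every interchanger with a braid is an identity.

For variables $f,g$ and a word $U$ with two marks, define
$$\Sigma_U\colon\ U[tf,g].U[f,sg]\Rightarrow U[f,tg].U[sf,g]$$
to be $\Sigma_{Cf,EgD}$ if $U=C{\bullet_1}E{\bullet_2}D$, and to be $\Sigma_{Cg,EfD}^{-1}$ if $U=C{\bullet_2}E{\bullet_1}D$.

\begin{lemma}\label{twomarks}
For every marked braid $\gamma\colon U\to U'$, the equation $\gamma[tf,tg].\Sigma_U=\Sigma_{U'}.\gamma[sf,sg]$ holds in $\W_1$.
\end{lemma}

\begin{proof}
It suffices to treat a single positive crossing. If it crosses the two marked strands, the equation is axiom (2) of Definition \ref{semistrict}, in which four faces of the cube are identities. Otherwise $\gamma=\gamma'\otimes\gamma''$, where each factor has one mark. In $\W_1$ each factor commutes strictly with the layer of the corresponding variable. The equation then follows from functoriality of $\Sigma$, since interchangers with braids are identities.
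\end{proof}

\begin{proposition}\label{swapsthin}
There is a thin system in $\W_1$ which contains all interchangers.
\end{proposition}

\begin{proof}
If $\sigma_iw$ is defined, choose a representative of $w$ in which the layers $i$ and $i+1$ are parallel. Whiskering $\Sigma_U$ with the rest of the string gives a $2$-cell $w\Rightarrow\sigma_iw$. It is independent of the representative, by Lemma \ref{parallel} part (1) and Lemma \ref{twomarks}. Let $\T$ consist of the vertical composites of such cells. It has the closure properties, and it contains all interchangers by functoriality of $\Sigma$.

We claim that the moves of Proposition \ref{swaps} part (2) do not change the composite $2$-cell. The two cells in $\sigma_i\sigma_i$ are mutually inverse. For the other moves, use the representatives provided by Proposition \ref{swaps} part (1). For two disjoint pairs the claim is then middle four interchange in $\W_1$. For three parallel layers it says that the six interchangers between their six orderings form a commutative hexagon. This is naturality of the interchanger with the rightmost variable, with respect to the interchanger of the other two.

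A sequence of swaps from $w$ to itself restores the order of the vertices. By Proposition \ref{swaps} part (2), its composite $2$-cell is therefore an identity.
\end{proof}

\begin{theorem}\label{weakunit}
Every braided monoidal bicategory is equivalent to one which is strict with a weak unit.
\end{theorem}

\begin{proof}
Let $\W_2$ be the quotient of $\W_1$ by the thin system of Proposition \ref{swapsthin}. It satisfies every condition of Definition \ref{conditions}. Let $\widetilde{\W}^+$ and $\W_2^+$ be the full sub-$2$-categories of $\widetilde{\W}$ and $\W_2$ on the non-empty words. They are closed under tensor products. Both maps in
$$\K\longleftarrow\widetilde{\W}^+\longrightarrow\W_2^+$$
are surjective on objects, full on $1$-cells and locally fully faithful. They preserve tensor products and braidings strictly.

It remains to supply units. In $\widetilde{\W}^+$ take the one-letter word $J=(I)$. As unitors and their adjoints, take the variables $JA\rightleftarrows A$ and $AJ\rightleftarrows A$ whose values are identities. All other unit data are $2$-cells. They lift uniquely from $\K$, and they satisfy the axioms because evaluation is locally faithful. These data descend to $\W_2^+$ as in Lemma \ref{collapse}. Both maps are then strict braided monoidal biequivalences.
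\end{proof}

\section{Strictification in all dimensions}\label{higher}

\subsection{Free braided monoidal $\infty$-categories}

In this section an \emph{algebra} is a non-unital $E_2$-algebra for the cartesian product. No information is lost by this, since the unit of an $E_2$-algebra is determined by its underlying non-unital algebra \cite[Section 5.4.4]{HA}. A groupoid with a strictly associative tensor product and a braiding gives an algebra in spaces, functorially in strict maps. The groupoid $\B_+=\B_+(S)$ of non-empty words and braids gives the free algebra on the set $S$ \cite[Chapters 5 and 6]{Fresse}.

Segal spaces are not assumed to be complete. The reflection $L$ from simplicial spaces to Segal spaces preserves finite products \cite{Rezk}, so it lifts to a reflection on algebras. A \emph{necklace} is a bipointed simplicial set $K=\Delta^{k_1}\vee\dots\vee\Delta^{k_m}$, whose summands are called \emph{beads}. We use the formula of Barkan and Steinebrunner \cite{BS}, which extends that of \cite{DS}. It says that $(LX)_0=X_0$, and that the mapping spaces of $LX$ are
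\begin{equation}\label{necklace}
(LX)(A,B)\simeq\operatorname*{colim}_{K\in\mathbf{Nec}^{\mathrm{op}}}\Map_{A,B}(K,X).
\end{equation}
Here $\mathbf{Nec}$ is the category of necklaces and bipointed maps, and $\Map_{A,B}$ is the homotopy fibre over the endpoints.

Fix a set $S$. Let $\Seg$ be the $\infty$-category of algebras $Y$ in Segal spaces, equipped with an identification of algebras $Y_0\simeq\B_+$. Let $\Br$ be the category of ordinary categories whose objects are the non-empty words, equipped with a strictly associative tensor product extending concatenation and with a braiding. Its morphisms are the identity on objects and preserve this structure. It is a many-sorted variety, with one sort for each pair of non-empty words. The free object on a positive $\Gamma$ is the category $\mathbf{D}\Gamma$ of diagrams between non-empty words.

For $D\in\Br$, let $(\Ner D)_k$ be the groupoid whose objects are chains of $k$ morphisms of $D$, and whose morphisms are commutative ladders with rungs taken from $\B_+$. The pointwise tensor product makes $\Ner D$ an object of $\Seg$. Its mapping spaces are the sets $D(A,B)$.

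\begin{proposition}\label{homotopyfree}
For every positive $\Gamma$ and every $Y\in\Seg$, evaluation at the variables is an equivalence
$$\Map(\Ner\mathbf{D}\Gamma,Y)\longrightarrow\prod_{f\in\Gamma}Y(sf,tf).$$
\end{proposition}

\begin{proof}
Define a simplicial braided groupoid by $X_k=\B_+(S\sqcup\Gamma\times\{1,\dots,k\})$. An operator $\varphi\colon[j]\to[k]$ fixes $S$. It sends $(f,i)$ to $tf$ if $i\le\varphi(0)$, to $sf$ if $i>\varphi(j)$, and to $(f,i')$ if $\varphi(i'-1)<i\le\varphi(i')$.

Among algebras in simplicial spaces, $X$ is obtained from the constant algebra $\B_+$ by attaching one free cell $\partial\Delta^1\to\Delta^1$ for each variable. Indeed this can be checked in each degree $k$, where such a cell adjoins $k$ free generators. Hence $LX$ has the stated universal property. It remains to show that the evident map $LX\to\Ner\mathbf{D}\Gamma$ is an equivalence on mapping spaces.

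\emph{Step 1: the terms of \eqref{necklace}.} Let $K$ have $m$ beads. Then $\Map_{A,B}(K,X)$ is the groupoid of composable lists $(\beta_0,U_1,\beta_1,\dots,U_m,\beta_m)$ from $A$ to $B$, with $U_p\in X_{k_p}$ and $\beta_p$ braids. Its morphisms are lists of braids in the groupoids $X_{k_p}$, which act on the $\beta_p$ by cabling. Since cabling is faithful, the argument of Lemma \ref{free} shows that this groupoid has no non-identity automorphisms.

Performing the variables of each $U_p$ as parallel layers gives a diagram $d$. It also gives a function $h$ from the vertices of $d$ to the edges of the spine of $K$, which records their second coordinates. This function is \emph{admissible}, meaning that whenever $u<_dv$, the edge $h(u)$ lies in an earlier bead than $h(v)$.

Every admissible pair $(d,h)$ arises in this way, by Proposition \ref{swaps} parts (3) and (4). Suppose two lists give the same pair. Perform the vertices in each bead in the same order for both. By Proposition \ref{swaps} part (3), the two resulting strings differ by a slide. By Lemma \ref{parallel} part (1), this slide is induced by one marked braid on each bead containing a vertex. A bead containing no vertex can be absorbed into the adjacent braids. So the two lists are isomorphic, and $\Map_{A,B}(K,X)$ is equivalent to the set of admissible pairs.

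\emph{Step 2: the colimit.} By Step 1, the colimit \eqref{necklace} is the disjoint union, over all diagrams $d\colon A\to B$, of the nerves of the categories of admissible pairs $(K,h)$ for $d$. We show that each of these nerves is contractible.

Call $(K,h)$ \emph{reduced} if $h$ is surjective. A map to a reduced pair must collapse every edge which $h$ misses. Collapsing exactly those edges therefore reflects the category onto its reduced objects.

Let $\mathcal{P}$ be the poset of ordered partitions of the vertices of $d$ in which $u$ lies in an earlier block than $v$ whenever $u<_dv$. Write $\Pi\le\Pi'$ when $\Pi$ refines $\Pi'$. A reduced pair amounts to a pair $\Pi_e\le\Pi_b$ in $\mathcal{P}$, namely its partitions by edges and by beads. There is a map from it to another reduced pair exactly when $\Pi_e'\le\Pi_e\le\Pi_b\le\Pi_b'$, and this map is unique. So the reduced pairs form the poset of intervals of $\mathcal{P}$, which is homotopy equivalent to $\mathcal{P}$.

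Finally, consider the non-empty open convex set of real functions $x$ on the vertices with $x(u)<x(v)$ whenever $u<_dv$. The faces of the arrangement of hyperplanes $x(u)=x(v)$ which lie in this set are indexed by $\mathcal{P}$. Their open stars are convex and cover the set, and each non-empty intersection of stars is a star. By the nerve lemma $\mathcal{P}$ is contractible.
\end{proof}

\subsection{Rectification}

Simplicial objects of $\Br$ form a combinatorial model category, with weak equivalences detected on homs. It presents the $\infty$-category $\mathcal{P}_\Sigma(\mathbf{F})$ of product-preserving presheaves of spaces on the category $\mathbf{F}$ of finitely generated free objects of $\Br$ \cite[Corollary 5.5.9.3]{HTT}.

\begin{proposition}\label{rectification}
The assignment $D_\bullet\mapsto|\Ner D_\bullet|$ induces an equivalence from this $\infty$-category to $\Seg$.
\end{proposition}

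\begin{proof}
Sifted colimits in $\Seg$ exist and are computed degreewise. This is because the space of objects is fixed, and sifted colimits commute with finite products in spaces and in their slices. The functors $Y\mapsto Y(A,B)$ preserve these colimits and are jointly conservative.

By Proposition \ref{homotopyfree}, $\Ner$ is fully faithful on $\mathbf{F}$ and sends it to compact projective objects. Its extension $\mathcal{P}_\Sigma(\mathbf{F})\to\Seg$ by sifted colimits is therefore fully faithful \cite[Proposition 5.5.8.22]{HTT}. This extension has the right adjoint $Y\mapsto\Map(\Ner(-),Y)$, which is conservative. So both functors are equivalences. The right adjoint sends $|\Ner D_\bullet|$ to the presheaf $\mathbf{D}\Gamma\mapsto|\Br(\mathbf{D}\Gamma,D_\bullet)|$, which is the object presented by $D_\bullet$.
\end{proof}

We model $(\infty,n)$-categories by complete Segal objects in $\Theta_{n-1}$-spaces \cite{BR}. Such an object is in particular a functor from $\Theta_{n-1}^{\mathrm{op}}$ to Segal spaces, with a constant space of objects.

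Let $\mathcal{D}$ be a functor from $\Theta_{n-1}^{\mathrm{op}}$ to simplicial objects of $\Br$. This is a category enriched in simplicial presheaves on $\Theta_{n-1}$, with a strictly associative enriched tensor product and a strict enriched braiding. Suppose its homs are levelwise equivalent to complete $\Theta_{n-1}$-spaces. Then it \emph{presents} the algebra obtained by completing $|\Ner\mathcal{D}|$. The underlying $(\infty,n)$-category is the usual one associated to the enriched category $\mathcal{D}$, since the usual nerve maps to $|\Ner\mathcal{D}|$ fully faithfully and essentially surjectively.

\begin{theorem}\label{alldim}
Let $n\ge1$, and let $\mathcal{C}$ be an $E_2$-monoidal $(\infty,n)$-category. Then the underlying non-unital algebra of $\mathcal{C}$ is presented by a category $\mathcal{D}$ enriched in simplicial presheaves on $\Theta_{n-1}$, equipped with
\begin{enumerate}
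\item a strictly associative enriched functor $\otimes\colon\mathcal{D}\times\mathcal{D}\to\mathcal{D}$, and
\item an enriched natural isomorphism $R_{A,B}\colon A\otimes B\to B\otimes A$ satisfying both hexagon identities strictly.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a set $S$ of objects meeting every equivalence class. It determines a map of algebras $\B_+\to\mathcal{C}_0$ to the space of objects of $\mathcal{C}$. Put
$$\mathcal{C}'_k=\mathcal{C}_k\times_{\mathcal{C}_0^{k+1}}\B_+^{k+1}.$$
The map of algebras $\mathcal{C}'\to\mathcal{C}$ is fully faithful and essentially surjective, so it exhibits $\mathcal{C}$ as the completion of $\mathcal{C}'$. Now $\mathcal{C}'$ is a functor $\Theta_{n-1}^{\mathrm{op}}\to\Seg$. By Proposition \ref{rectification}, $\Seg$ is presented by the combinatorial model category of simplicial objects of $\Br$. A diagram in such an $\infty$-category, indexed by an ordinary small category, is presented by a strict diagram \cite[Proposition 1.3.4.25]{HA}. This strict diagram is the required $\mathcal{D}$.
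\end{proof}

\begin{remark}
Sections \ref{diagrams} to \ref{higher} also apply with permutations in place of braids and $E_\infty$ in place of $E_2$. In Proposition \ref{strictbraids} the syllepses are added to the structural $2$-cells, and \cite{GO} replaces Theorem \ref{gurski}. In Lemma \ref{squares}, the modification axiom for the syllepsis makes $\mathcal{S}$ symmetric. Theorem \ref{quasistrict} then becomes the theorem of \cite{SP}, while Theorems \ref{weakunit} and \ref{alldim} produce permutative structures with weak units.
\end{remark}

\section{Obstructions from centres of $\Gray$-monoids}\label{obstructions}

\subsection{Three invariants}

Let $\K$ be a braided monoidal bicategory, and write $M_{A,B}=R_{B,A}.R_{A,B}$. The category $\K(I,I)$ is braided, and in the semi-strict case its braiding is given by $\Sigma$ \cite{GPS}. Call $t\colon I\to I$ \emph{even} if its braiding with itself is an identity. Suppressing unitors, consider the following properties.
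\begin{itemize}
\item[(P1)] Every $t\colon I\to I$ is even.
\item[(P2)] For each $A$, the restriction of the pseudonatural transformation $M_{-,A}$ to the full sub-bicategory on $I$ is isomorphic to the identity.
\item[(P3)] If $tAB\cong M_{A,B}$ for some objects $A$ and $B$, then $t$ is even.
\end{itemize}
A braided monoidal biequivalence induces a braided equivalence on endomorphisms of the unit. It preserves tensor products up to pseudonatural equivalence, and preserves $M$ up to invertible modification. So all three properties are invariant under equivalence.

\begin{proposition}\label{invariants}
Let $\K$ be semi-strict.
\begin{enumerate}
\item Condition (I) implies (P1).
\item Conditions (N1) and (N2) together imply (P2).
\item Suppose that the objects of $\K$ form a group and that each $R_{A,B}$ is an isomorphism. Then (H1) and (H2) together imply (P3).
\end{enumerate}
\end{proposition}

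\begin{proof}
Part (1) is immediate. For part (2), $M_{I,A}$ is an identity by axiom (5) of Definition \ref{semistrict}, and each $M_{t,A}$ is a pasting of identities.

For part (3), axiom (4) says that a whiskering of $\Sigma_{R_{A,C},R_{B,D}}$ by isomorphisms is an identity. Hence the interchanger of any two braidings is an identity.

Let $H$ be the set of composites of $1$-cells of the form $R_{A,B}C$ and their inverses. It is closed under tensoring with objects on the right. By (H1) we have
$$DR_{A,B}=(R_{D,B}A)^{-1}.R_{DA,B},$$
so it is also closed under tensoring on the left. Functoriality in the second variable gives $\Sigma_{R_{A,B},h}=1$ for all $h\in H$. Then $\Sigma_{R_{A,B}C,h}=\Sigma_{R_{A,B},Ch}=1$, and functoriality in the first variable gives $\Sigma_{h',h}=1$ for all $h,h'\in H$.

Now suppose $tAB\cong M_{A,B}$. Then $t$ is isomorphic to $M_{A,B}(AB)^{-1}$, which lies in $H$. So $t$ is even.
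\end{proof}

\subsection{A finite counterexample}

Recall from \cite{Crans98} that the centre $\mathcal{Z}(\mathcal{G})$ of a $\Gray$-monoid is a semi-strict braided monoidal $2$-category. As explained in Section 6 of \cite{Miranda}, it consists of unital trinatural transformations, trimodifications and perturbations on the identity of the one-object $\Gray$-category corresponding to $\mathcal{G}$.

An object is thus an object $X$ of $\mathcal{G}$ with equivalences $b^X_n\colon Xn\to nX$, pseudonaturality cells $b^X_g$, and compositors. A $1$-cell is a $1$-cell $f$ of $\mathcal{G}$ with invertible cells $b^f_n$. The cells $R_{X,Y}$, $R_{X,g}$ and $R_{f,Y}$ lie over $b^X_Y$, $b^X_g$ and $b^f_Y$ respectively. Interchangers are computed in $\mathcal{G}$.

\begin{example}\label{example}
Let $\mathcal{G}$ have objects $\mathbb{Z}/2$, with tensor product given by addition. Its only $1$-cells are endomorphisms, and these form $\mathbb{Z}/2$ at each object. Its only $2$-cells are automorphisms, and these form $\{\pm1\}$ at each $1$-cell. Tensoring with an object does not change these labels, and $\Sigma_{f,g}=(-1)^{fg}$.

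Define two objects of the centre, with identity compositors, units and counits.
\begin{itemize}
\item $X$ lies over $0$. It has $b^X_n=n$, and $b^X_g=(-1)^{ng}$ for $g\colon n\to n$.
\item $Y$ lies over $1$. All of its components are identities.
\end{itemize}
The only axioms for $X$ which are not immediate are the two whiskering laws. Both read $(-1)^{(n+m)g}=(-1)^{ng}(-1)^{mg}$, the last factor being an interchanger.

The square $X^2$ has identity components and compositors $(-1)^{mn}$, so $X^4=I$. Also $Y^2=I$ and $XY=YX$. Let $\mathcal{Z}$ be the full sub-$2$-category of $\mathcal{Z}(\mathcal{G})$ on the group generated by $X$ and $Y$. It is finite and semi-strict, and all of its objects, $1$-cells and $2$-cells have strict inverses.
\end{example}

\begin{proposition}\label{fails}
$\mathcal{Z}$ has none of the properties (P1), (P2) and (P3).
\end{proposition}

\begin{proof}
The $1$-cell $R_{X,Y}$ lies over $b^X_1=1$, while $R_{Y,X}$ lies over $b^Y_0=0$. So $t=M_{X,Y}(XY)^{-1}$ lies over $1\in\mathbb{Z}/2$, and $\Sigma_{t,t}=-1$. Thus (P1) and (P3) fail.

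Let $t'\colon I\to I$ lie over $0$ and have $b^{t'}_n=(-1)^n$. This is a $1$-cell of the centre, as $n\mapsto(-1)^n$ is a homomorphism. We have $R_{t',Y}=-1$ and $R_{Y,t'}=1$, so $M_{t',Y}=-1$. An invertible modification has a single sign as its component at $I$, and conjugating by a sign changes nothing. Thus (P2) fails.
\end{proof}

\begin{theorem}\label{classification}
Let $\mathcal{X}$ be a set of conditions from Definition \ref{conditions}. The following are equivalent.
\begin{enumerate}
\item Every braided monoidal bicategory is equivalent to one satisfying all conditions in $\mathcal{X}$.
\item $\mathcal{Z}$ is equivalent to one satisfying all conditions in $\mathcal{X}$.
\item $\mathcal{X}$ contains neither $\{\mathrm{U},\mathrm{I}\}$ nor $\{\mathrm{U},\mathrm{N1},\mathrm{N2}\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Propositions \ref{invariants} and \ref{fails} show that (2) implies (3). Assume (3). If $\mathcal{X}$ omits (U), apply Theorem \ref{weakunit}. Otherwise it omits (I) and one of (N1) and (N2), and Theorem \ref{quasistrict} applies.
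\end{proof}

Every homotopy $3$-type is modelled by a $\Gray$-groupoid in which all cells have strict inverses \cite{Lack}. One might expect the same of $4$-types and the $4$-teisi of \cite{Crans00}. In a $4$-tas, the endomorphisms of an identity $1$-cell form a semi-strict braided monoidal $2$-category with identity hexagonators. Proposition \ref{invariants} part (3) and Proposition \ref{fails} therefore give the following.

\begin{corollary}\label{teisi}
No semi-strict braided monoidal $2$-category with strict inverses and identity hexagonators is equivalent to $\mathcal{Z}$. In particular, $\mathcal{Z}$ does not occur, up to equivalence, as the endomorphisms of an identity $1$-cell in any $4$-tas whose cells all have strict inverses.
\end{corollary}

\begin{remark}
The objects $X$ and $Y$ are semi-strict trinatural transformations, and every object of $\mathcal{Z}$ is a composite of them. So $\mathcal{Z}$ lives inside a semi-strictly generated hom of \cite{Miranda}, and it has strict inverses there. The failure of semi-strict transformations to compose, which motivates that closed structure and the skew structures of \cite{BL23}, is visible in the compositors of $X^2$. Theorem \ref{quasistrict} shows that non-trivial hexagonators can always be avoided by passing to an equivalent model. Corollary \ref{teisi} shows that they cannot be avoided if inverses are to remain strict.
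\end{remark}

\section{Conclusion}

Among the conditions of Definition \ref{conditions}, there are exactly three maximal sets which can be imposed on all braided monoidal bicategories. With a strict unit one must keep the interchangers and one of the two families of pseudonaturality cells, and nothing else. With a weak unit one need keep nothing else at all, and this persists for $E_2$-monoidal $(\infty,n)$-categories. The obstructions apply to any notion of semi-strict $4$-category whose endomorphisms of an identity form a braided monoidal $2$-category. We leave open whether the quasi-strict conditions can also be imposed on $4$-categories which are not doubly degenerate.

\end{document}
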